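\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E}
\newcommand{\ed}{\stackrel{d}{=}}
\newcommand{\CC}{{\cal C}}
\newcommand{\FF}{{\cal F}}
\newcommand{\drift}{{\tt d}}
\newcommand{\pf}{\noindent{\it Proof.\ }}
\def\endpf{\hfill $\Box$ \vskip0.4cm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Self-similar composition structures\\ by averaging over scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract}
Gnedin and Pitman showed that a sequence of random compositions is consistent
under both uniform and rightmost deletion exactly when it is sampled from a
self-similar random closed set. We give a short proof which does not use the
representation theorem for composition structures or any law of large numbers.
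The set is obtained by shrinking the set of positions of $1$s in the binary code
by a log-uniform factor and taking a weak limit. We also give a short proof of
their companion result, that these positions form a Markov chain exactly when the
logarithm of the set is stationary regenerative. This proof bypasses the theory
of regenerative composition structures.

\section{Introduction}

Arrange $n$ balls in a row and divide the row into nonempty boxes. The list
$\lambda=(\lambda_1,\ldots,\lambda_\ell)$ of box sizes is a {\em composition} of
$n$. Its {\em binary code} has one digit for each ball, equal to $1$ if the ball
is the first in its box and to $0$ otherwise. For instance,
$$
(1,3,2,2)\ \leftrightarrow\ [0]~[000]~[00]~[00]\ \leftrightarrow\ 11001010 .
$$
For each $n\ge1$ let $\CC_n$ be a random composition of $n$. Deleting a ball from
$\CC_n$, together with its box if that becomes empty, leaves a composition of
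$n-1$. The sequence $(\CC_n)$ is {\em uniform-consistent}, or a {\em composition
structure}, if for every $n\geq 2$ the deletion of a uniformly chosen ball leaves
a composition distributed as $\CC_{n-1}$. It is {\em right-consistent} if the same
is true for deletion of the last ball. The latter operation erases the last digit
of the code. So by Kolmogorov's extension theorem, $(\CC_n)$ is right-consistent
iff there is an infinite binary sequence $\xi=(\xi_1,\xi_2,\ldots)$ such that, for
each $n$, the code of $\CC_n$ is distributed as $(\xi_1,\ldots,\xi_n)$. We call
$\xi$ the {\em code} of $(\CC_n)$.

A closed set $F\subset{\mathbb R}_+$ sorts any points $0<x_1<x_2<\cdots$ into
boxes, two neighbours sharing a box when they lie in the same {\em gap} of $F$,
that is, the same component of its complement. The digits {\em read from $F$} at
these points are thus
\begin{equation}\label{read}
b_1=1,\qquad b_j=1\bigl([x_{j-1},x_j]\cap F\neq\emptyset\bigr)\quad(j>1).
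\end{equation}
We say that $(\CC_n)$ is obtained by {\em uniform sampling} from a random closed
set $S$ if, for each $n$, its $n$th term has the law of the composition read from
$S$ at the order statistics of $n$ independent uniform points of $[0,1]$,
independent of $S$. This involves only $S\cap[0,1]$. The set $S$ is {\em
self-similar} if $cS\ed S$ for every $c>0$. The first result below is the main
theorem of Gnedin and Pitman \cite{ssm}.

\begin{theorem}\label{main}
{\rm \cite[Theorem 2]{ssm}}
A sequence of random compositions $(\CC_n)$ is uniform-consistent and
right-consistent if and only if it is obtained by uniform sampling from a
self-similar random closed set $S\subset{\mathbb R}_+$. In that case its code
$\xi$ can be realised as the sequence of digits read from $S$ at the points
$\epsilon_1<\epsilon_2<\cdots$ of an independent homogeneous Poisson process on
${\mathbb R}_+$.
\end{theorem}

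Two examples preceded the theorem. The scale-invariant Poisson process with
intensity $\theta\,{\rm d}x/x$ gives the ordered Ewens formula of Donnelly and
Joyce \cite{dj}, whose code has independent digits. The zero set of a Bessel
process of dimension between $0$ and $2$ gives a code whose $1$s form a renewal
process. This was found by Pitman \cite{pitman}, who introduced the Poisson
construction. Both examples fall under the second characterisation in \cite{ssm}.

\begin{theorem}\label{markov}
{\rm \cite[Theorem 10]{ssm}}
Let $S$ and $\xi$ be as in Theorem {\rm\ref{main}}. The set $\{j:\xi_j=1\}$ is the
range of a strictly increasing time-homogeneous Markov chain on the positive
integers, started at $1$, if and only if $W=-\log(S\setminus\{0\})$ is a
stationary regenerative set.
\end{theorem}

The proof of Theorem \ref{main} in \cite{ssm} starts from Gnedin's representation
of arbitrary composition structures \cite{gnedin97}. It then uses the accompanying
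strong law of large numbers in the Hausdorff metric, with a separate argument at
the endpoint $1$, and extends the resulting set from $[0,1]$ to the half-line.
Theorem \ref{markov} is deduced there from nonlinear recursions for decrement
matrices and the representation of regenerative composition structures \cite{rcs}.
See \cite{survey} for a later survey. We know of no other proofs.

None of those results is used here. In Section \ref{sec.ss} we regard the code
itself as a closed subset of the half-line. By a birthday estimate, sampling from
this set at {\em any} large scale nearly reproduces $(\CC_n)$. So we are free to
choose the scale at random, in a way that forces self-similarity in the limit. In
Section \ref{sec.markov} we observe that a Markov code is determined by the law of
the last point of $S$ in $[0,1]$, and that every possible law of this point is
already realised by a stationary regenerative set. Beyond textbook facts, the only
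outside result needed is the classical construction of such a set from a
subordinator, and that only for Theorem \ref{markov}.

The ingredients have precedents. The easy half of Theorem \ref{main} is the
scaling argument of \cite{pitman,ssm}, and Lemma \ref{cont} is a form of the
continuity of sampling probabilities in \cite{gnedin97}. Comparing sampling with
and without replacement is the approach of Diaconis and Freedman \cite{df} to de
Finetti's theorem, and the averaging device is that of Krylov and Bogolyubov
\cite{kb}. Closest in method is the work of Starr, Vermesi and Wei \cite{svw}, who
combine a Poisson approximation, compactness and averaging over dilations to
represent thinning-invariant sequences. Their thinning discards terms of a
sequence, whereas deleting a ball merges two adjacent digits, so their theorem
concerns a different invariance. Lemma \ref{delay} is a version of the description
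of the meander in \cite{py} and \cite[Theorem 6]{ssm}, and Lemma \ref{last} is
close to \cite[Lemma 12]{ssm}. We prove both directly, and use them to obtain the
converse in Theorem \ref{markov}. Numbered references to \cite{ssm} follow its
arXiv version.

\section{Self-similar composition structures}\label{sec.ss}

\subsection{Sampling from a closed set}

Adjoining $0$ and $\infty$ to a closed subset of ${\mathbb R}_+$ affects neither
the digits (\ref{read}) nor self-similarity, and we do so tacitly. Our random sets
then take values in the space $\FF$ of closed subsets of $[0,\infty]$ containing
both endpoints. With the Hausdorff distance derived from
$$
\rho(x,y)=\left|\frac{1}{1+x}-\frac{1}{1+y}\right|,
$$
$\FF$ is a compact metric space. Its Borel $\sigma$-field is the usual one for
random closed sets, and the maps $F\mapsto cF$ are continuous.

For a composition $\lambda$ of $n$, let $p_F(\lambda)$ be the probability that $n$
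uniform points of $[0,1]$ read $\lambda$ from the fixed set $F$. Uniform sampling
from a random set $S$ gives $\lambda$ with probability $\ex\,p_S(\lambda)$.

\begin{lemma}\label{cont}
The function $F\mapsto p_F(\lambda)$ is continuous on $\FF$.
\end{lemma}
\pf Let $F_k\to F$, and let $0<a<b<\infty$, where neither $a$ nor $b$ is an
endpoint of a gap of $F$. If $[a,b]$ misses $F$, it misses $F_k$ for large $k$. If
$[a,b]$ meets $F$, then by the choice of $a,b$ the open interval $]a,b[$ meets
$F$, and so it meets $F_k$ for large $k$. The sample almost surely avoids the
countably many gap endpoints, so it reads the same digits from $F_k$ and $F$ for
large $k$. Bounded convergence finishes the proof.
\endpf

\subsection{Proof of Theorem \ref{main}}\label{proof1}

{\it From the set to the code.}
Let $S$ be self-similar and let $\xi$ be read from $S$ at the Poisson points. Fix
$n\ge0$ and divide both the set and the points by $\epsilon_{n+1}$. The digits do
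not change, and $S/\epsilon_{n+1}$ is a copy of $S$ independent of the points.
Hence:
\begin{itemize}
\item[$(*)$] $\xi$ is distributed as the sequence read from $S$ at points
$x_1<x_2<\cdots$ independent of $S$, where $x_{n+1}=1$ and $x_1,\ldots,x_n$ are
uniform order statistics on $[0,1]$, independent of $(x_j)_{j>n+1}$.
\end{itemize}
Thus $(\xi_1,\ldots,\xi_n)$ codes a uniform sample of size $n$ from $S$. This
proves right-consistency and the last assertion of the theorem. Uniform
consistency holds because discarding a random one of $n$ independent uniform
points leaves $n-1$ such points.

\vskip0.3cm
\noindent
{\it From the code to the set.}
Let $(\CC_n)$ have both consistency properties, realise it by its code $\xi$, and
write $p(\lambda)=\prob(\CC_n=\lambda)$. Put
\begin{equation}\label{A}
A=\{j-1:\xi_j=1\}.
\end{equation}
Think of the cell $]j-1,j[$ as the $j$th ball. Two cells lie in the same gap of
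$A$ exactly when the two balls lie in the same box. We claim that for every
composition $\lambda$ of $n$ and every $t>0$,
\begin{equation}\label{key}
\bigl|\,\ex\,p_{A/t}(\lambda)-p(\lambda)\bigr|\le n^2/t .
\end{equation}
We may assume $t>n^2$. Sampling from $A/t$ amounts to reading $A$ at $n$ uniform
points of $[0,t]$. With $N=\lfloor t\rfloor$, these points fall in $n$ different
cells among the first $N$, except on an event of probability at most
$n/t+\binom n2/t\le n^2/t$. Given that they do, the occupied cells form a uniform
$n$-subset of the first $N$, independent of $\xi$. The composition read is then
$\CC_N$ with $N-n$ randomly chosen balls deleted, which by uniform consistency is
distributed as $\CC_n$. This proves (\ref{key}).

Now let $V$ be uniform on $[0,1]$ and independent of $\xi$, and put
$$
S_k=e^{-kV}A,\qquad k=1,2,\ldots
$$
Since $\FF$ is compact, a subsequence of $(S_k)$ converges in distribution to some
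random set $S$. By (\ref{key}),
$$
\bigl|\,\ex\,p_{S_k}(\lambda)-p(\lambda)\bigr|\le n^2\,\ex\,e^{-kV}\le n^2/k ,
$$
so $\ex\,p_S(\lambda)=p(\lambda)$ by Lemma \ref{cont}. That is, uniform sampling
from $S$ gives $(\CC_n)$. Finally, replacing $S_k$ by $cS_k$ shifts the variable
$kV$, which is uniform on $[0,k]$, by $-\log c$. So for continuous
$f:\FF\to[0,1]$,
$$
\bigl|\,\ex f(cS_k)-\ex f(S_k)\bigr|\le |\log c|/k .
$$
In the limit $\ex f(cS)=\ex f(S)$, and $S$ is self-similar.
\endpf

\subsection{Uniqueness}

Theorem \ref{main} is now proved. For Theorem \ref{markov} we also need to recover
the law of $S$ from that of $\xi$.

\begin{proposition}\label{unique}
If $S$ is self-similar with code $\xi$, and $A$ is given by {\rm(\ref{A})}, then
$A/t$ converges in distribution to $S$ as $t\to\infty$. In particular, the law of
$\xi$ determines the law of $S$ on $\FF$.
\end{proposition}
\pf Read $\xi$ from $S$ at Poisson points of rate $1$, and put $\epsilon_0=0$.
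Then $j-1\in A$ iff $[\epsilon_{j-1},\epsilon_j]$ meets $S$. Let $\delta_j$ be the
largest distance from $j-1$ to a point of this interval. Since $\epsilon_j/j\to1$,
we have $\delta_j=o(j)$ almost surely. From
$\rho\bigl(x/t,(j-1)/t\bigr)\le|x-(j-1)|/(t+j-1)$, the Hausdorff distance between
$A/t$ and $S/t$ is at most $\sup_j\delta_j/(t+j-1)$. This tends to $0$ almost
surely, while $S/t\ed S$.
\endpf

\section{Self-similar Markov composition structures}\label{sec.markov}

\subsection{Stationary regenerative sets}

A random closed set $W\subset{\mathbb R}$ is {\em stationary} if its law is
invariant under shifts. Thus $S$ is self-similar iff $W=-\log(S\setminus\{0\})$ is
stationary. Suppose that $W$ is stationary and almost surely nonempty. It is then
unbounded in both directions, since a finite extreme point would have a
shift-invariant distribution. Its {\em delay} is $X=\min(W\cap[0,\infty[\,)$, and
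$W$ is {\em stationary regenerative} if
\begin{equation}\label{regen}
(W-X)\cap[0,\infty[\quad\mbox{is independent of}\quad W\cap\,]-\infty,X].
\end{equation}

We quote the standard construction of these sets \cite{taksar,ft}. Let
$\drift\ge0$ and let $\nu$ be a measure on $]0,\infty[$ with
$\drift+\int y\,\nu({\rm d}y)=1$. Then there is a stationary regenerative set $W$
whose delay satisfies
\begin{equation}\label{tail}
\prob(X>t)=\int_t^\infty\nu(\,]y,\infty[\,)\,{\rm d}y,\qquad t\ge0,
\end{equation}
and for which $(W-X)\cap[0,\infty[$ is the closed range of a subordinator with
drift $\drift$ and L\'evy measure $\nu$. In \cite{ssm} this construction serves as
the definition. Our proof assumes only (\ref{regen}) in one direction and produces
a set of the constructed form in the other, so it covers both definitions.

\begin{lemma}\label{delay}
The delay of any almost surely nonempty stationary closed set $W$ has the same law
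as the delay of one of the stationary regenerative sets just described.
\end{lemma}
\pf Put $H(t)=\prob(X>t)$. For $t\ge0$ and $s>0$, stationarity gives
$$
H(t)-H(t+s)=\prob\bigl(W\cap[-t,0]=\emptyset,\ W\cap\,]0,s]\ne\emptyset\bigr),
$$
which is nonincreasing in $t$. So the monotone function $H$ is convex. It is also
right-continuous and tends to $0$ at infinity. Hence
$H(t)=\int_t^\infty h(y)\,{\rm d}y$ for a nonincreasing right-continuous function
$h$ vanishing at infinity. Define $\nu(\,]y,\infty[\,)=h(y)$ and $\drift=1-H(0)$.
Then $\int y\,\nu({\rm d}y)=H(0)=1-\drift$, and (\ref{tail}) holds.
\endpf

\subsection{The meander and the last part}

Let $S$ be self-similar with $W$ almost surely nonempty, and put
$$
G=\max(S\cap[0,1])=e^{-X}>0 .
$$
The interval $]G,1[$ is known as the {\em meander}. Call a code {\em Markov} if
its $1$s occupy the sites visited by a chain as in Theorem \ref{markov}.

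\begin{lemma}\label{last}
If the code $\xi$ of $S$ is Markov, its law is determined by the law of $G$.
\end{lemma}
\pf Let $M_n=\max\{j\le n:\xi_j=1\}$, the position at which the last part of
$\CC_n$ begins. In the realisation $(*)$, $M_{n+1}-1$ is almost surely the number
of points among $x_1,\ldots,x_n$ lying to the left of $G$. Given $G$, this number
is binomial$(n,G)$. So the law of $G$ determines the law of every $M_n$, and
$\prob(M_i=i)=\ex\,G^{i-1}>0$. The chain visits $i$ iff $M_i=i$. It steps from $i$
to $j>i$ iff $M_{j-1}=i$ and $M_j\neq i$. Its transition probabilities are
therefore
$$
f(j\,|\,i)=\frac{\prob(M_{j-1}=i)-\prob(M_j=i)}{\prob(M_i=i)},\qquad j>i,
$$
and these determine the law of $\xi$.
\endpf

\subsection{Proof of Theorem \ref{markov}}

Suppose $W$ is stationary regenerative. Then $S$ is unbounded, so $\xi$ has
infinitely many $1$s. By (\ref{regen}), the sets
$$
S^-=G^{-1}(S\cap[0,G])\qquad\mbox{and}\qquad S^+=S\cap[G,\infty[
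$$
are independent, and $G=\min S^+$. Fix $n\ge1$ and use the realisation $(*)$. Let
$Y$ be a bounded function of $(\xi_j)_{j>n+1}$. It is a function of $S^+$ and
$(x_j)_{j>n+1}$. The event $\xi_{n+1}=1$ is the event $x_n\le G$. Given $S$ and
$(x_j)_{j>n+1}$, it has probability $G^n$, and conditionally on its occurrence
$x_1/G,\ldots,x_n/G$ are uniform order statistics, at which $\CC_n$ is read from
$S^-$. Consequently, for each composition $\lambda$ of $n$,
$$
\ex\bigl[1(\CC_n=\lambda,\ \xi_{n+1}=1)\,Y\bigr]
=\ex\bigl[p_{S^-}(\lambda)\,G^n\,Y\bigr]
=\ex\bigl[p_{S^-}(\lambda)\bigr]\ \ex\bigl[G^n\,Y\bigr].
$$
This factorisation says that, given $\xi_{n+1}=1$, the earlier digits are
independent of the later ones. So given the positions of the first several $1$s,
the law of the next position depends only on the last of them. Hence $\xi$ is
Markov.

Conversely, suppose $\xi$ is Markov. It has infinitely many $1$s, so $W$ is almost
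surely nonempty. By Lemma \ref{delay} there is a stationary regenerative set $W'$
whose delay has the same law as that of $W$. By the first part of the proof, the
code $\xi'$ of the self-similar set $S'=\{0\}\cup\exp(-W')$ is Markov too. Lemma
\ref{last} gives $\xi\ed\xi'$, and Proposition \ref{unique} then gives $W\ed W'$.
\endpf

\end{document}
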